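# A Shorter Proof of Global Existence and Large-Time Behavior for the Two-Dimensional Full Compressible Navier–Stokes Equations with Degenerate Heat Conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Song recently obtained global strong solutions of the two-dimensional full compressible Navier–Stokes system with near-linear bulk viscosity, heat conductivity $\kappa_0\theta^\alpha$, large data and vacuum. They also determined the large-time behavior. We give a shorter proof of their three theorems, with the same hypotheses and conclusions. One argument covers the torus, bounded slip domains and the plane. The density bound follows from one logarithmic energy inequality and a momentum potential whose cutoff frequency moves with the solution. Second-order estimates are then needed only up to arbitrarily small power losses.

## 1. Introduction and main results

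The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conducting ideal gas in a two-dimensional domain $\Omega$ obey
$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
\rho\dot u=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\operatorname{div}u\big)-\nabla P,\\
c_v\rho\dot\theta-\Delta K(\theta)=Q-P\operatorname{div}u,
\end{cases}\tag{1.1}
$$
with $(\rho,\rho u,\rho\theta)=(\rho_0,\rho_0u_0,\rho_0\theta_0)$ at $t=0$. Here $\dot f=D_tf=f_t+u\cdot\nabla f$, $\mathbb Du$ is the symmetric gradient, and
$$P=\rho\theta,\qquad Q=2\mu|\mathbb Du|^2+\lambda(\operatorname{div}u)^2,\qquad K'(\theta)=\kappa(\theta)=\kappa_0\theta^\alpha,\quad K(0)=0 .$$
The constants $\mu,c_v,\kappa_0,\alpha$ are positive. With $h=2\mu+\lambda$, we assume
$$0\le\lambda\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad r|\lambda'(r)|\le C_\lambda h(r).\tag{1.2}$$
Write $\omega=\operatorname{curl}u=\partial_2u^1-\partial_1u^2$. There are three settings.

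*Case 1.* $\Omega=\mathbb T^2$.

*Case 2.* $\Omega$ is bounded, simply connected and $C^{3,1}$, with outer normal $n$, tangent $\tau=(n_2,-n_1)$ and curvature $\chi=\partial_\tau n\cdot\tau$. On $\partial\Omega$,
$$u\cdot n=0,\qquad \omega=-Au\cdot\tau,\qquad \partial_n\theta=0,\tag{1.3}$$
where $A$ is smooth, $A\ge0$ and $A+2\chi\ge0$.

*Case 3.* $\Omega=\mathbb R^2$, and $(\rho,u,\theta)\to(\rho_\infty,0,\theta_\infty)$ at infinity, with $\rho_\infty,\theta_\infty>0$.

Global solvability of the full system is classical in one dimension [KS] and near constant states [MN]. The two-dimensional large-data theory began with barotropic flow and $\lambda=\rho^\beta$. Vaigant and Kazhikhov [VK] treated $\beta>3$. Huang and Li [HL] reached $\beta>4/3$ with vacuum, and Fan, Li and Li [FLL] treated slip domains in that range. Fan, Jiang, Li and Lü [FJLL] covered all $\beta>1$, and the endpoint $\beta=1$ was settled in [LLY, FHL]. Lei and Song [LS] then proved the theorems below for heat-conducting flow. Far-field vacuum is studied in [LS2, FSW]. We know of no earlier proof of these theorems other than [LS].

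**Definition 1.1.** Let $L(r)=\log(e+r)$, and let $\Lambda$ be a primitive of $h(r)/r$. The coefficients are *admissible* if one of the following holds, with constants $c_*,r_*>0$.

- **(A)** $\alpha>1$ and $h(r)\ge c_*r/D(r)$ for $r\ge r_*$. Here $D\ge1$ is nondecreasing, $D\le A_DL^\beta$ with $0\le\beta<1/2$, and $\int^\infty\frac{dr}{rL(r)D(r)}=\infty$.
- **(B)** $\alpha>1$ and $\int^\infty\frac{\Lambda(r)}{r^2L(r)}dr=\infty$, and $D(r)=1+\sup_{z\le r}\frac z{\mu+\lambda(z)}$ satisfies $\log D=o(\log L)$.
- **(C)** $\mu+\lambda(r)\ge c_*rL(r)^d$ for $r\ge r_*$, with $0\le d<1$ and $\alpha\ge\frac{2(1-d)}{2+d}$. In this case put $D=1$.
- **(D)** $\alpha=1$ and $\mu+\lambda(r)\ge c_*r/D(r)$ for $r\ge r_*$, where $D(r)=\Psi(\log\log(e^e+r))$. Here $1\le\Psi\in C^1$, $0\le x\Psi'/\Psi\le p_0$, and $\int^\infty\frac{dx}{\Psi(x)\log x}=\infty$.

The *uniform range* consists of (A), (B), and (C) with $\alpha>1-d$.

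There are also two *data classes*, attached to (A) and to (C) with $d>0$, $\alpha>1-d$. In them the lower bound on the viscosity is divided by $(1+r)^\varepsilon$, where $0\le\varepsilon\le\varepsilon_*(M)$, and the data satisfy
$$\|\rho_0\|_\infty+\|u_0\|_{H^1}+\|\theta_0\|_\infty+(\inf\theta_0)^{-1}+\|\nabla\theta_0\|_2+\|g_1\|_2\le M,\tag{1.4}$$
with $g_1$ as in (1.6). In addition, $M_0+M_0^{-1}\le M$ in Cases 1 and 2, where $M_0=\int\rho_0$. In Case 3, $\|\rho_0-\rho_\infty\|_2+\|\theta_0-\theta_\infty\|_2\le M$. The threshold $\varepsilon_*(M)>0$ is provided by the proof. It depends only on $M$, the domain, the physical constants, $C_\lambda$, a bound for $h$ on $[0,2]$, and the quantities in the lower bound.

We write $\|\cdot\|_s$ for the $L^s(\Omega)$ norm and $\int$ for integration over $\Omega$. Let $(\bar\rho,\bar\theta)$ be $(M_0/|\Omega|,1)$ in Cases 1 and 2, and $(\rho_\infty,\theta_\infty)$ in Case 3. Put
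$$\Pi=P-\bar\rho\bar\theta,\qquad G=h\operatorname{div}u-\Pi,\qquad k=K(\theta)-K(\bar\theta),\qquad V=|u|+|\nabla u|.$$

The data satisfy, for some $q>2$,
$$\rho_0\ge0,\quad\bar\rho>0,\quad\rho_0-\bar\rho\in L^2\cap W^{1,q},\quad u_0\in H^2,\quad\theta_0-\bar\theta\in H^1\cap L^\infty,\quad\inf\theta_0>0,\tag{1.5}$$
$$-\mu\Delta u_0-\nabla\big((\mu+\lambda(\rho_0))\operatorname{div}u_0\big)+\nabla(\rho_0\theta_0)=\sqrt{\rho_0}\,g_1,\qquad g_1\in L^2.\tag{1.6}$$
In Case 2, $u_0$ also satisfies (1.3). A *strong solution* satisfies (1.1) almost everywhere and, for all $0<t_0<T<\infty$,
$$
\begin{aligned}
&\rho-\bar\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^q),\quad \Pi\in C([0,T];L^2),\\
&u\in C([0,T];H^1)\cap L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\\
&\sqrt\rho\,u_t\in L^\infty(0,T;L^2),\quad u_t\in L^2(0,T;H^1),\\
&\theta-\bar\theta\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap C([t_0,T];H^2)\cap L^2(t_0,T;H^3),\\
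&\sqrt\rho\,\theta_t\in L^2(0,T;L^2)\cap L^\infty(t_0,T;L^2),\quad\theta_t\in L^2(t_0,T;H^1).
\end{aligned}\tag{1.7}
$$

**Theorem 1.1 (torus).** *In Case 1, let the coefficients be admissible and let (1.5), (1.6) hold.*

*(i) There is a unique global strong solution. On $[0,T]$ it satisfies $0\le\rho\le C_T$ and $0<c_T\le\theta\le C_T$.*

*(ii) In the uniform range, $c_T$ and $C_T$ are independent of $T$. In each data class, $\rho\le C_\rho(M)$ uniformly over the class.*

*(iii) In the uniform range, for $1\le p<\infty$ and $t\ge1$,*
$$\|\rho-\bar\rho\|_p+\|u-u_\infty\|_{W^{1,p}}+\|\theta-\theta_{\rm eq}\|_{W^{1,p}}\le C_pe^{-\eta_pt},\qquad\eta_p>0,\tag{1.8}$$
*where $M_0u_\infty=\int\rho_0u_0$ and $c_vM_0\theta_{\rm eq}=\int\rho_0(c_v\theta_0+\frac12|u_0-u_\infty|^2)$.*

**Theorem 1.2 (bounded domains).** *The same statements hold in Case 2, with $u_\infty=0$ and*
$$c_vM_0\theta_{\rm eq}=\int\rho_0\Big(c_v\theta_0+\frac12|u_0|^2\Big)-\mu\int_0^\infty\!\!\int_{\partial\Omega}(A+2\chi)|u|^2>0 .$$

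**Theorem 1.3 (plane).** *Statements (i) and (ii) hold in Case 3. In the uniform range, for $2\le p<\infty$,*
$$\|\rho-\rho_\infty\|_p+\|u\|_{W^{1,p}}+\|\theta-\theta_\infty\|_{W^{1,p}}\to0\qquad(t\to\infty).$$

**Method.** Along particle paths $D_t\Lambda(\rho)+\Pi=-G$, so the main task is to integrate $G$ along a path. Let $R$ bound the density. In [LS] this is done by estimating $\|G\|_\infty$. That requires second-order estimates which are sharp both in scaling and in $R$, and a separate accounting of exceptional times at each density level. We make four changes.

1. We estimate only the part of $G$ below a time-dependent frequency. The rest is the material derivative of a bounded function, up to a negligible error (Lemma 2.4 and Proposition 3.9). Only first-order information then has to be sharp.
2. The second-order energy may consequently lose any small power of itself, and Hölder's inequality suffices to prove it. A power of it below the critical one is added to the first-order energy. This replaces the Jacobian corrector, the Hardy space estimates and the exceptional-time accounting. It also gives the lower bound for $\theta$ without De Giorgi iteration.
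3. An iteration in the exponent replaces the Orlicz commutator estimate. In case (D), one comparison of two times replaces the hierarchy of moments and temperature bands.
4. Weak formulations are differentiated with transported test functions. No boundary integrals arise, so the three cases are treated together.

Several ingredients are borrowed, and are reproved here.

- The momentum potential goes back to [VK], and the estimate of $\dot u$ to Hoff [H].
- Density moments followed by level crossings are the strategy of [FJLL]. The weight $R\log R$ and dyadic summation appear in [FHL, LLY].
- The $W^{1,s}$ form of the commutator bound on slip domains is due to Fan and Huang, as reported in [LS]. The boundary correction of $\dot u$ is in the spirit of [CL].
- Lemma 3.7 uses the device of Foias, Guillopé and Temam [FGT]. Lemma 3.2 and the uniqueness proof use that of Yudovich [Y].
- From [LS] we take the truncated temperature tests, their use in (A)–(C), and the thermal part of $Y$ in Lemma 3.6. Section 3.3, the initial $L^2$ bound for $\nabla\rho_0$, and the outline of the decay proof also follow [LS].

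We assume only local existence away from vacuum and the standard inequalities listed in Section 2.

## 2. Preliminaries

The following is the classical local theory for positive density, obtained by linearization and contraction; see [S, V, CK].

**Lemma 2.1.** *Suppose that $\rho_0-\bar\rho\in H^1\cap W^{1,q}$, that $u_0,\theta_0-\bar\theta\in H^2$ satisfy the boundary conditions, and that $\inf\rho_0,\inf\theta_0>0$. Then there is a unique solution with positive density and temperature on some interval $[0,T]$, with*
$$\rho-\bar\rho\in C_t(H^1\cap W^{1,q}),\qquad (u,\theta-\bar\theta)\in C_tH^2\cap L^2_tW^{2,q},\qquad (u_t,\theta_t)\in C_tL^2\cap L^2_tH^1.$$
*The time $T$ is bounded below in terms of these initial norms and infima.*

**Lemma 2.2.** *For $2\le s<\infty$, $\varphi\ge0$, $0<\epsilon\le1$ and $N\ge2$,*
$$\|f\|_s\le C\sqrt s\,\|f\|_2^{2/s}\|f\|_{H^1}^{1-2/s},\tag{2.1}$$
$$\int\varphi f^2\le C\|f\|_{H^1}^2\Big(\epsilon+\int\varphi\log(e+\varphi/\epsilon)\Big),\tag{2.2}$$
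$$\|f\|_\infty\le C\sqrt{\log N}\,\|f\|_{H^1}+N^{-1}\|\nabla f\|_4 .\tag{2.3}$$
*On $\mathbb R^2$, $\|\nabla f\|_2$ may replace $\|f\|_{H^1}$ in (2.1).*

Here (2.1) is the Gagliardo–Nirenberg inequality and (2.3) is the Brezis–Wainger inequality [BW]. Summing (2.1) over even $s$ gives $\int(e^{cf^2/\|f\|_{H^1}^2}-1)\le C$. Then (2.2) follows from $xy\le x\log(1+x)+e^y-1$ with $x=\varphi/\epsilon$.

For $\gamma\ge1$ let $\mathcal R_\gamma=(\gamma-\Delta)^{-1}$, with the Neumann condition in Case 2. By $\psi=\mathcal R_\gamma\operatorname{div}f$ we mean that $\int(\gamma\psi\zeta+\nabla\psi\cdot\nabla\zeta)=-\int f\cdot\nabla\zeta$ for all test functions $\zeta$. A vector field is *tangential* if $v\cdot n=0$ on $\partial\Omega$. This is no restriction in Cases 1 and 3.

**Lemma 2.3** (see [Ag, vW, Ka, CL, FLL]). *For $1<s<\infty$,*
$$\gamma^{1/2}\|\mathcal R_\gamma\operatorname{div}f\|_s+\|\nabla\mathcal R_\gamma\operatorname{div}f\|_s+\|\mathcal R_1f\|_{W^{2,s}}\le C_s\|f\|_s.\tag{2.4}$$
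*The operator $\mathcal R_1$ maps $L^1$ to $L^s$, and*
$$\|\mathcal R_\gamma\operatorname{div}f\|_\infty\le C_s\gamma^{\frac1s-\frac12}\|f\|_s\ \ (2<s<\infty),\qquad\|\gamma\mathcal R_\gamma f\|_\infty\le C\gamma^{\frac1s}\|f\|_s\ \ (2\le s\le\infty).\tag{2.5}$$
*For tangential $v$ and $j=0,1$,*
$$\|v\|_{W^{j+1,s}}\le C_s\big(\|\operatorname{div}v\|_{W^{j,s}}+\|\operatorname{curl}v\|_{W^{j,s}}+\|v\|_s\big).\tag{2.6}$$
*If $u$ satisfies the boundary conditions, then*
$$\|\nabla u\|_\infty\le C(\|\operatorname{div}u\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_q)+C\|\nabla u\|_2+C.\tag{2.7}$$

In Case 2, extend $A,n,\tau$ to $\overline\Omega$. In the other cases set them equal to zero. Define
$$\mathcal B(v,\zeta)=\int(h\operatorname{div}v\operatorname{div}\zeta+\mu\operatorname{curl}v\operatorname{curl}\zeta)+\mu\int_{\partial\Omega}Av\cdot\zeta,\qquad E=\mathcal B(u,u).$$
For tangential $v$, the form $\mathcal B(v,v)$ controls $\|\nabla v\|_2^2$, and in Case 2 also $\|v\|_2^2$. Moreover,
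$$E=\int Q+e_\partial,\qquad e_\partial=\mu\int_{\partial\Omega}(A+2\chi)|u|^2\ge0 .$$
The momentum equation says that
$$\int\rho\dot u\cdot\zeta+\mathcal B(u,\zeta)=\int\Pi\operatorname{div}\zeta\qquad\text{for all tangential }\zeta.\tag{2.8}$$
Its strong form is $\rho\dot u=\nabla G+\mu\nabla^\perp\omega$, with $\nabla^\perp=(\partial_2,-\partial_1)$. Since $\omega+A\tau\cdot u$ vanishes on $\partial\Omega$, the Helmholtz decomposition gives
$$\|\nabla G\|_s+\|\nabla\omega\|_s\le C_s(\|\rho\dot u\|_s+\|V\|_s).\tag{2.9}$$
The same bound holds in sums of two Lebesgue spaces.

Finally put
$$\mathbf b(u,\zeta)=\big((u\cdot\nabla)n\cdot\zeta\big)n,\qquad w=\dot u+\mathbf b(u,u),\qquad W=\|\sqrt\rho\,w\|_2 .$$
Differentiating $u\cdot n=0$ along the boundary flow shows that $w$ is tangential.

**Lemma 2.4.** *Let $\gamma=\gamma(t)\ge1$ be absolutely continuous and let $\psi=\mathcal R_\gamma\operatorname{div}(\rho u)$. Then*
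$$D_t(\Lambda(\rho)-\psi)+\Pi=-\gamma\mathcal R_\gamma G-F+\gamma'\mathcal R_\gamma\psi,\tag{2.10}$$
*where*
$$F=\mathcal R_\gamma\operatorname{div}\big[(\operatorname{div}u-2\mathbb Du)\nabla\psi-\rho u\cdot\nabla u-\mu\nabla^\perp(A\tau\cdot u)\big]-\gamma\mathcal R_\gamma(\psi\operatorname{div}u).\tag{2.11}$$
*Furthermore,*
$$\tfrac12E'+W^2=\int\rho\,\mathbf b(u,u)\cdot w+\int\Pi\operatorname{div}w+O\Big(\int(|G|+|\omega|+|u|+|\Pi|)V^2\Big),\tag{2.12}$$
$$
\begin{aligned}
\tfrac12(W^2)'+\mathcal B(w,w)={}&\int\rho\dot\theta\operatorname{div}w+O\Big(\int\rho(|u||\dot u|+|u|^3)|w|\Big)\\
&+O\Big(\int\big(hV^2+(1+|\Pi|)V\big)(|w|+|\nabla w|)\Big).
\end{aligned}\tag{2.13}
$$

*Proof.* We use the rules
$$\frac d{dt}\int f=\int(\dot f+f\operatorname{div}u),\qquad\frac d{dt}\int\rho f=\int\rho\dot f,\qquad D_t\partial_if=\partial_i\dot f-\partial_iu\cdot\nabla f,$$
together with $|\dot h|\le Ch|\operatorname{div}u|$.

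Differentiate the weak equation for $\psi$, using a test function with $\dot\zeta=0$:
$$\int(\gamma\dot\psi\zeta+\nabla\dot\psi\cdot\nabla\zeta)=-\int\big[\rho\dot u+(\operatorname{div}u-2\mathbb Du)\nabla\psi-\rho u\cdot\nabla u\big]\cdot\nabla\zeta-\int(\gamma'+\gamma\operatorname{div}u)\psi\zeta .$$
Insert $\rho\dot u=\nabla G+\mu\nabla^\perp\omega$. The field $\nabla^\perp(\omega+A\tau\cdot u)$ is orthogonal to gradients, and $\mathcal R_\gamma\operatorname{div}\nabla G=\gamma\mathcal R_\gamma G-G$. Hence $\dot\psi=-G+\gamma\mathcal R_\gamma G+F-\gamma'\mathcal R_\gamma\psi$. Subtracting this from $D_t\Lambda(\rho)=-G-\Pi$ gives (2.10).

Write the boundary part of $\mathcal B(v,\zeta)$ as $\mu\int\operatorname{div}(An\,v\cdot\zeta)$. The rules above then give
$$\tfrac12E'=\mathcal B(u,\dot u)+O\Big(\int(h|\operatorname{div}u|+|\omega|+|u|)V^2\Big).$$
The term $\mathcal B(u,\mathbf b(u,u))$ is an error of the same form. So (2.12) is (2.8) with $\zeta=w$.

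For (2.13), transport a tangential field by $\dot\zeta=-\mathbf b(u,\zeta)$. It stays tangential, because $D_t(\zeta\cdot n)=0$ on $\partial\Omega$. Differentiate (2.8) and use $\dot P=\rho\dot\theta-P\operatorname{div}u$:
$$\int\rho\ddot u\cdot\zeta+\mathcal B(\dot u,\zeta)=\int\rho\dot\theta\operatorname{div}\zeta+O\Big(\int\rho|u||\dot u||\zeta|+\big(hV^2+(1+|\Pi|)V\big)(|\zeta|+|\nabla\zeta|)\Big).$$
At a given time $\zeta$ is an arbitrary tangential field, so we may take $\zeta=w$. It remains to use $|\mathbf b|+|\nabla\mathbf b|\le CV^2$ and $|D_t\mathbf b|\le C(|u||\dot u|+|u|^3)$ for $\mathbf b=\mathbf b(u,u)$. ∎

## 3. A priori estimates

Let $(\rho,u,\theta)$ be a solution from Lemma 2.1 on $[0,T]$. In Case 1, a Galilean transformation lets us assume $\int\rho u=0$.

Constants never depend on $\inf\rho$. Until Lemma 3.11 they depend on the data only through the quantity $M$ of Definition 1.1. In the uniform range they are independent of $T$. Otherwise they may depend on a fixed horizon $T_0\ge T$.

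Apart from the final summation in Proposition 3.9, the lower bound on the viscosity is used only at densities attained by the solution, in the form
$$\frac\rho{h(\rho)}\le CD(\rho)\le CL(\rho)^\beta\quad(\beta<\tfrac12),\qquad\text{and}\qquad\frac\rho{h(\rho)}\le CL(\rho)^{-d}\ \text{ in (C)}.\tag{3.1}$$

### 3.1. Low-order estimates

Set
$$e_u=\int\frac Q\theta,\qquad e_\theta=\int\frac{\kappa|\nabla\theta|^2}{\theta^2},\qquad\mathfrak d=E+e_\theta,\qquad U(t)=1+\int_0^t\mathfrak d .$$
Testing (1.1) by $\bar\theta\log(\rho/\bar\rho)$, $u$ and $1-\bar\theta/\theta$ gives
$$\mathcal E'+\bar\theta(e_u+e_\theta)+e_\partial=0,\tag{3.2}$$
where
$$\mathcal E=\int\Big[\tfrac12\rho|u|^2+c_v\rho\Big(\theta-\bar\theta-\bar\theta\log\frac\theta{\bar\theta}\Big)+\bar\theta\Big(\rho\log\frac\rho{\bar\rho}-\rho+\bar\rho\Big)\Big].$$

**Lemma 3.1.** *There is a large constant $m$ such that, with $\Gamma=\Gamma_t=\{m^{-1}\le\rho,\theta\le m\}$,*
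$$\int\rho|u|^2+\int_\Gamma\big(|\rho-\bar\rho|^2+|\theta-\bar\theta|^2\big)+\int_{\Gamma^c}\big(1+\rho\theta+\rho L(\rho)\big)+\int_0^T(e_u+e_\theta+e_\partial)\le C,\tag{3.3}$$
$$\|f\|_{H^1}\le C\big(\|\nabla f\|_2+\|f\|_{L^2(\Gamma)}\big).\tag{3.4}$$
*For $s\ge2$ and $z_c=\min\{(m^{-1}-\theta)_+,(2m)^{-1}\}$,*
$$\|u\|_s\le C\sqrt s\,\big(E^{\frac12}+E^{\frac12-\frac1s}\big),\qquad\|z_c\|_{H^1}^2\le Ce_\theta.\tag{3.5}$$
*If $\rho\le R$, then for $t_1\le t_2$,*
$$(\inf\theta(t_2))^{-1}\le(\inf\theta(t_1))^{-1}+CD(R)(t_2-t_1).\tag{3.6}$$

*Proof.* For large $m$, the integrand of $\mathcal E$ dominates the spatial integrands in (3.3), up to a constant. In Cases 1 and 2, Chebyshev's inequality lets us choose $m$ so that $\Gamma$ carries half the mass. Then $|\Gamma|\ge M_0/(2m)$, and (3.4) is Poincaré's inequality. In Case 3 we have $|\Gamma^c|\le C$, so $\|f\|_{L^2(\Gamma^c)}^2\le C\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$, which gives (3.4).

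In Case 1, zero momentum and (2.2) with $\varphi=\rho$ bound the mean of $u$ by $C\|\nabla u\|_2$. Thus $\|u\|_2\le CE^{1/2}$ in Cases 1 and 2, while $\|u\|_2\le C(1+E^{1/2})$ in Case 3. Now (2.1) and (3.4) give (3.5).

Finally, $Q\ge\frac h2(\operatorname{div}u)^2$ implies $Q-P\operatorname{div}u\ge-CD(R)\rho\theta^2$. Comparison with a solution of $y'=-CD(R)y^2$ gives (3.6). ∎

From now on normalize $\Lambda(m)=0$ and put $\hat\rho=\rho\mathbf 1_{\{\rho>m\}}$. Let $\ell=\max\{2,C_\lambda\}$. By (1.2), $h(z)\asymp h(r)$ when $z\asymp r$, and $h(r)\le C(1+r)^\ell$. Together with (3.1), this gives
$$h\le C(1+\Lambda_+)\le C(1+\rho)^\ell,\qquad\rho\le C(1+\Lambda_+)L(\rho)^\beta.\tag{3.7}$$

**Lemma 3.2.** *For each $p_1\ge8$ there are $C,c_1$ such that $\log(e+\|\hat\rho(t)\|_{p_1})\le CU(t)^{c_1}$.*

*Proof.* It suffices to take $t=T$. For $p_1\le p<p+\delta\le p_1+1$, put
$$y_p=1+\|\Lambda_+(\rho)\|_{L^p(\rho\,dx)},\qquad N_p=e+\sup_{[0,T]}y_p,\qquad N=N_{p+\delta},\qquad\epsilon=\frac{c\,\delta}{\log N},$$
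with $c$ small. Let $\nu=1+\|\hat\rho\|_{(p+1)(1+3\epsilon)}$.

By (3.7), $\rho\le C\epsilon^{-\beta}(1+\Lambda_+)^{1+\epsilon}$. Interpolation between the exponents $p$ and $p+\delta$ gives
$$\int\hat\rho^{\,(p+1)(1+3\epsilon)}\le C\epsilon^{-\beta p}\int\hat\rho\,(1+\Lambda_+)^{p+C\epsilon}\le C\epsilon^{-\beta p}y_p^pN^{C\epsilon/\delta}.$$
The last factor is bounded. Hence
$$\nu^{1+\epsilon+1/p}\le C\epsilon^{-\beta}y_p,\qquad\text{and also}\qquad\|\hat\rho\|_p\le Cy_p\le CN.\tag{3.8}$$

*Step 1: the functional.* Take $\gamma=1$ in Lemma 2.4. Writing $\rho u=\sqrt\rho\cdot\sqrt\rho u$ and using (2.4), we get $\|\psi\|_{2p}\le CN^{1/2}$. Define
$$\phi=(\Lambda(\rho)-\psi-N_0)_+,\qquad N_0=C_0N^{3/4},$$
with $C_0$ large. Then $\phi(0)=0$, and $\{\phi>0\}$ has bounded measure and mass. Let $[f]$ be the norm of $f$ in $L^p(\{\phi>0\},\rho\,dx)$. Hölder's inequality gives
$$[f]\le C\nu^{1/p}\|f\|_{p+1},\qquad[f]\le CN^{1/p}\|f\|_{2p},\qquad y_p\le[\phi]+CN_0.\tag{3.9}$$
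By (2.10), $[\phi]'\le[f_+]$, where
$$f=-P+\mathcal R_1P-\mathcal R_1(h\operatorname{div}u)-F_1-F_2 .$$
Here $F_2$ is the part of (2.11) generated by $\hat\rho u$, and $F_1=F-F_2$.

For $2<s<\infty$, apply (2.4) in $L^{2s/(s+2)}$ and use Sobolev's embedding. Together with (3.5), this gives
$$\|F_1\|_s\le C_s(\mathfrak d+\mathfrak d^{1/2}),\qquad\|F_2\|_s\le C_s\mathfrak d^{1/2}\|\hat\rho u\|_s .$$
Also $\int_{\{\rho>m\}}h^2\le Cy_p^2$ by (3.7). Therefore
$$|\mathcal R_1(h\operatorname{div}u)|\le C\|h\operatorname{div}u\|_{L^2+L^{4/3}}\le C(\mathfrak dy_p)^{1/2}\le1+C\mathfrak dy_p .$$

*Step 2: the differential inequality.* We claim that
$$[\phi]'\le C\epsilon^{-\beta-1/2}\,\mathfrak d\,([\phi]+N_0).\tag{3.10}$$

Suppose first that $\mathfrak d\ge1$, and discard $-P$. Since $P\le m^2$ on $\Gamma$ and $\int_{\Gamma^c}P\le C$, we have $[\mathcal R_1P]+[F_1]\le CN^{1/p}\mathfrak d$. Hölder's inequality and (3.5), with an exponent comparable to $1/\epsilon$, give $\|F_2\|_{p+1}\le C\epsilon^{-1/2}\mathfrak d\nu$. Now (3.8) and (3.9) give (3.10).

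Suppose next that $\mathfrak d<1$. Use $|F_1|\le1+F_1^2$ and $|F_2|\le1+|F_2|^{1+\epsilon}$. We have $[F_1^2]\le CN^{1/p}\mathfrak d$. Hölder's inequality bounds $\|\hat\rho u\|_{(p+1)(1+\epsilon)}$ by $\nu\|u\|_s$, where $s\asymp1/\epsilon$ and $(1-1/s)(1+\epsilon)\ge1$. By (3.5),
$$\big\||F_2|^{1+\epsilon}\big\|_{p+1}\le C\epsilon^{-1/2}\mathfrak d\,\nu^{1+\epsilon}.$$
Both terms are consistent with (3.10). It remains to estimate $(3+\mathcal R_1P-P)_+$.

Applying (3.4) to $(\theta^{\alpha/2}-m^{\alpha/2})_+$ shows that $\theta$ is bounded in every $L^s(\Gamma^c)$. Interpolating $\hat\rho$ between $L^1$ and $L^p$, we obtain
$$\|\mathcal R_1P\|_\infty\le C\big(1+\|\hat\rho\|_{1+1/(2\ell)}\big)\le CN^{3/(4\ell)},\qquad\|\psi\|_\infty\le C\big(1+\|\hat\rho\|_{5/2}\big)\le N_0/2 .$$
So on $\{\phi>0\}$ we have $\Lambda\ge N_0/2$, and hence $1+\rho\ge cN_0^{1/\ell}$. If $C_0$ is large, then $P\ge3+\mathcal R_1P$ on this set wherever $\theta>1/(2m)$. The remaining set has measure at most $C\|z_c\|_{4p}^{4p}\le C\mathfrak d^{2p}$. By (3.9) it contributes at most $CN^{3/(4\ell)+1/p}\mathfrak d\le CN_0\mathfrak d$. This proves (3.10).

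*Step 3: iteration.* Since $\beta+\frac12<1$, Gronwall's and Young's inequalities give
$$\log N_p\le\tfrac34\log N+C+CU(\delta^{-1}\log N)^{\beta+1/2}\le\tfrac78\log N_{p+\delta}+C(U/\delta)^{c_1}.$$
Iterate with steps $\delta_j=(1-\varsigma)\varsigma^j$, where $\varsigma<1$ and $\varsigma^{c_1}>7/8$. The quantities $N_p$ are bounded for the given solution, so the remainder tends to zero. Thus $\log N_{p_1}\le CU^{c_1}$, and (3.8) finishes the proof. ∎

For $l\ge2m$ and $a\ge0$, define
$$f_a=\mathbf 1_{\{\theta>l\}}\frac{\rho^2}h\,\theta^{1-\alpha}\Big(\frac\theta l\Big)^a,\qquad\Phi_a=\sup_{[0,t]}\int f_a\log(e+f_a).$$

**Lemma 3.3.** *Let $0<a\le\alpha$, $b=(1+\alpha-a)/2$ and $z=(\theta^b-(l/2)^b)_+$. There are $c_a,C_a>0$ such that $\Phi_0\le c_a$ implies*
$$\mathcal Z:=l^a\int_0^t\|z\|_{H^1}^2\le C_al,\qquad U(t)\le C_al(1+\Phi_a).$$

*Proof.* Let $\eta$ vanish on $[0,l]$, equal $1$ on $[2l,\infty)$, and be linear in between. Test the heat equation by $\eta(\theta)(l/\theta)^a$ and by $\eta(\theta)$, and use $|P\operatorname{div}u|\le\frac12Q+P^2/h$.

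By (3.3), the endpoint terms are bounded. The gradient terms on $\{l/2<\theta<2l\}$ cost at most $Cl\int e_\theta\le Cl$. Likewise $\iint_{\{\theta<2l\}}Q\le2l\int e_u\le Cl$. Using (3.4) for $z$, we obtain
$$\mathcal Z\le Cl+C\iint_{\{\theta>l\}}\Big(\frac l\theta\Big)^a\frac{P^2}h,\qquad U\le Cl+C\iint_{\{\theta>l\}}\frac{P^2}h.\tag{3.11}$$
The two integrands are at most $Cl^af_0z^2$ and $Cl^af_az^2$, respectively. Apply (2.2) with $\epsilon=\min\{1,\Phi_j\}$, for $j=0,a$. This bounds the two integrals by $C(\Phi_j+\Phi_j^{1/2})\mathcal Z$. The first can be absorbed when $\Phi_0$ is small. ∎

**Lemma 3.4.** *For $1\le s<\infty$, $0<\epsilon<1$ and every interval $I\subset[0,T]$,*
$$U(T)\le C,\qquad\sup_t\|\hat\rho\|_s\le C_s,\qquad\int_I\|k\|_{L^s(\theta>m)}^{1-\epsilon}\,dt\le C_{s,\epsilon}(1+|I|).\tag{3.12}$$

*Proof.* Write $\xi=L(\rho)$. If $\nu=1-\alpha+a\in[0,1)$, then
$$\Phi_0\le\Phi_a\le Cl^{-a}\sup_{[0,t]}\int_{\{\theta>l\}}\frac{\rho^2}h\,\theta^\nu(\xi+\nu\log\theta).\tag{3.13}$$
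We first bound $U$.

*Cases (A) and (B).* Take $a=\alpha-1$, and let $N=m+\sup\int\hat\rho^3$. Splitting at $\rho=N$ and using (3.3) gives $\Phi_a\le Cl^{1-\alpha}D(N)$. Choose $l=CD(N)^{1/(\alpha-1)}$. Lemmas 3.2 and 3.3 yield
$$U(t)\le CD\big(e^{CU(t)^{c_1}}\big)^{1/(\alpha-1)}.$$
In both cases $\liminf_{y\to\infty}\log D(e^y)/\log y=0$; in (A) the integral would otherwise converge. So the inequality fails for some arbitrarily large values of $U$. Since $U$ is continuous and $U(0)=1$, it stays below one of them.

*Case (C) with $\alpha>1-d$.* Take $\nu=d$. The integrand in (3.13) is at most $C\rho(\theta+\xi)$. Thus $\Phi_a\le Cl^{-a}$, and a fixed large $l$ gives $U\le C$.

In the remaining cases $T\le T_0$. We use the following consequence of the continuity equation: if $\varphi$ vanishes on $[0,m]$ and $r^3\varphi'(r)^2\le Ch(r)$, then
$$\|\sqrt\rho\,\varphi(\rho)\|_2(t)\le C+C\int_0^tE^{1/2}.\tag{3.14}$$

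*Case (C) in general.* Let $\mathsf M=1+\sup_{[0,t]}\int\hat\rho\,\xi^{2+d}$. Take $\varsigma=\frac{1-d}{2+d}$ and $\nu=1-\varsigma$, so that $a=\alpha-\varsigma\ge\varsigma$. Hölder's inequality in (3.13) gives $\Phi_a\le Cl^{-a}\mathsf M^\varsigma$. The choice $l=C\mathsf M$ yields $U\le C\mathsf M$.

Now apply (3.14) with $\varphi=(L^{1+d/2}-L(m)^{1+d/2})_+$, and split the time integral at $t-\delta$:
$$U(t)\le C+CT_0\,U((t-\delta)_+)+C\delta\,U(t).$$
Fix $\delta$ small and iterate finitely many times.

*Case (D).* Taking $\varphi(r)=\int_m^r\frac{dz}{z\sqrt{D(z)}}$ for $r>m$ in (3.14) gives
$$\int\hat\rho\,\xi^2/D\le CU(t).\tag{3.15}$$
Let $x$ be large, and suppose that $U$ first reaches $e^x$ at $t_1$ and $e^xx^{5p_0+3}$ at $t_2$. We claim that
$$\Sigma:=\int_{t_1}^{t_2}(1+e_u+e_\theta)\ge\frac c{\Psi(x)}.\tag{3.16}$$

The hypothesis on $\Psi$ gives $D\le C\log^{p_0}(e+\xi)$. It also gives $D\le C\Psi(x)\le Cx^{p_0}$ wherever $\xi\le e^{2x}$. By (3.15), $\int_{\{\xi>e^{2x}\}}\rho\xi D^4\le1/x$ on $[0,t_2]$. Define
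$$\xi_0=e^xx^{2p_0+1},\qquad\varphi=\Big(\sqrt{\min\{\xi,e^{2x}\}}-\sqrt{\xi_0}\Big)_+,\qquad y^2=\xi_0^{-1}+\int\rho\varphi^2 .$$
On $[0,t_1]$, (3.15) gives $\Psi(x)y^2\le C/x$. At all times, the continuity equation and (3.1) give
$$yy'\le C\big(\Psi(x)e_u\big)^{1/2}\Big(\int\frac{\rho\varphi^2}\xi\,\theta\Big)^{1/2}.$$
Apply (2.2) to $(\sqrt\theta-\sqrt m)_+$, with weight $\rho\varphi^2/\xi$ and $\epsilon=1/\xi_0$. The logarithm is at most $C\xi$, so the last integral is at most $C(1+e_\theta)y^2$. Consequently, on $[0,t_2]$,
$$\Psi(x)y^2\le C/x+C(\Psi(x)\Sigma)^2 .$$

Take $l=\xi_0x^{p_0+1}$. The set $\{\theta>l\}$ has mass at most $C/l$. Split it at $\xi=4\xi_0$ and $\xi=e^{2x}$ to get
$$\Phi_0\le C\sup\int_{\{\theta>l\}}\rho\xi D\le C/x+C(\Psi(x)\Sigma)^2.$$
If (3.16) fails for a sufficiently small $c$, Lemma 3.3 therefore applies with $a=1/3$. By (3.13) and Hölder's inequality,
$$\Phi_{1/3}\le Cl^{-1/3}\sup\Big[1+\Big(\int\hat\rho\,\xi^2/D\Big)\Big(\int\hat\rho\,\xi D^4\Big)\Big]^{1/3}\le C\big(Ux^{4p_0}/l\big)^{1/3}.$$
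Hence $U(t_2)\le Clx^{2p_0}=Ce^xx^{5p_0+2}$. This contradicts the definition of $t_2$, and proves (3.16).

Apply (3.16) along the sequence $x_{j+1}=x_j+(5p_0+3)\log x_j$. The left sides sum to at most $T_0+C$. On the other hand, $\sum_j1/\Psi(x_j)\ge c\int^\infty\frac{dx}{\Psi(x)\log x}=\infty$. So only boundedly many of these levels are reached.

Thus $U\le C$ in every case, and Lemma 3.2 bounds all norms $\|\hat\rho\|_s$. Then (3.13), with any fixed $\nu\in((1-\alpha)_+,1)$, shows that $\Phi_0\to0$ as $l\to\infty$. So Lemma 3.3 applies with arbitrarily small $a$. Its bound on $\mathcal Z$ and Sobolev's embedding give the last estimate in (3.12). ∎

### 3.2. The upper bound for the density

Fix a large $R$ with $\rho\le R$ on $[0,T]$. Constants are independent of $R$. Call a time interval *warm* if $\theta\ge(\log R)^{-2}$ throughout it. Lemmas 3.5 and 3.6 concern warm intervals, and Lemma 3.7 shows that $[0,T]$ is warm.

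Put $\sigma=1-\frac\alpha{4(1+\alpha)}$ and
$$Z=\|\nabla k\|_2,\qquad B=\int\rho\kappa\dot\theta^2,\qquad\mathcal D=\mathcal B(w,w)+W^2+B,$$
$$X=R+E^2+W^2+Z^2,\qquad g=E+X^{\sigma/2}.$$
Then $g\le2X^{1/2}$ and $\|V\|_2^2\le Cg$. By (3.4), $\|w\|_{H^1}^2\le C\mathcal D$.

We write $f_1\lessapprox f_2$ if $f_1\le C_\epsilon X^\epsilon f_2$ for every $\epsilon>0$. Since $X\ge R$, all powers of $\log R$ and $\log X$ are $\lessapprox1$. In particular $1/\kappa\lessapprox1$ on a warm interval.

By (3.12), $\rho$ and $h$ are bounded in $L^\infty+L^s$ for every finite $s$. Hölder's inequality therefore removes these factors at the cost of an arbitrarily small change of exponent.

**Lemma 3.5.** *For $2\le s<\infty$,*
$$\|\Pi\|_s\lessapprox X^{\frac{1-1/s}{2+2\alpha}},\qquad\|k\|_s+\|G\|_s+\|hV\|_s\le C_sX^{1/2},\tag{3.17}$$
$$\|hV\|_s+\|\Pi\|_s\lessapprox g^{\frac1s}X^{\frac12-\frac1s},\qquad\|\nabla k\|_s\lessapprox\sqrt B+\sqrt{gX}.\tag{3.18}$$

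*Proof.* By (3.3) and (3.4), $\|k\|_{H^1}\le C(1+Z)$. On $\Gamma$, $\Pi$ is bounded in $L^2\cap L^\infty$. On $\Gamma^c$ it is bounded in $L^1$, and its norm in every $L^s$ is at most $C_sX^{1/(2+2\alpha)}$. Interpolation gives the bound for $\Pi$. In particular $\|\Pi\|_2^2\le Cg$, since $\sigma>1/(1+\alpha)$.

Let $\|\cdot\|_*$ denote the norm of $L^2+L^r$, with $r<2$ close to $2$. Since $\|\sqrt\rho\,\mathbf b(u,u)\|_2\le Cg$, we have $\|\sqrt\rho\,\dot u\|_2\le CX^{1/2}$. Hence $\|\rho\dot u\|_*+\|G\|_*+\|\omega\|_*\le CX^{1/2}$.

By (2.9) and Sobolev's embedding, $\|G\|_s+\|\omega\|_s\le C_sX^{1/2}$. Then (2.6) and $h\operatorname{div}u=G+\Pi$ give (3.17). Interpolating with $\|V\|_2+\|\Pi\|_2\le Cg^{1/2}$ gives the first part of (3.18).

In particular, $\|Q\|_2+\|PV\|_2\lessapprox\sqrt{gX}$. The heat equation now gives $\|\Delta k\|_*\lessapprox\sqrt B+\sqrt{gX}$. Applying (2.4) to $k=\mathcal R_1(k-\Delta k)$ finishes the proof. ∎

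**Lemma 3.6.** *Let $\Xi=(\log R)^{2+2\alpha}$, $X_0=R+E^2$, and*
$$Y=W^2+\Xi\Big(Z^2-2\int kQ\Big)+X_0(\log X_0)^{4+2\alpha}.$$
*Then $X/2\le Y\lessapprox X$ and*
$$Y'+c\mathcal D\lessapprox gX.\tag{3.19}$$

*Proof.* We have $\|Q\|_1\le E$ and $\|Q\|_2\le CX$. With $s=\log X$, (2.1) gives
$$\int|k|Q\le\|k\|_s\|Q\|_1^{1-2/s}\|Q\|_2^{2/s}\le C\sqrt{\log X}\,(1+Z)(1+E).$$
Using $x\log X\le\frac14X+x\log(4x)$, we obtain
$$2\Xi\int|k|Q\le\tfrac14\Xi Z^2+\tfrac14X+CX_0(\log X_0)^{3+2\alpha}.$$
For large $R$, this proves the two bounds for $Y$.

Call a term *small* if its absolute value is $\lessapprox\sqrt{gX}\,(\sqrt{\mathcal D}+\sqrt{gX})$. We differentiate the three parts of $Y$.

*Velocity.* The error terms in (2.13) are small. Indeed, (3.18) bounds $hV^2$ and $(1+|\Pi|)V$ in $L^2$, and
$$\int\rho(|u||\dot u|+|u|^3)|w|\le C\big(X^{1/2}g^{1/2}+g^{3/2}\big)\|w\|_{H^1}.$$
On a warm interval, $\rho/(h\kappa)\le c_v\Xi$ by (3.1). Young's inequality therefore gives
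$$(W^2)'+\mathcal B(w,w)\le c_v\Xi B+\text{small terms}.$$

*Temperature.* Testing the heat equation by $\dot k=\kappa\dot\theta$ gives
$$\frac d{dt}\Big(\frac{Z^2}2-\int kQ\Big)+c_vB=-\int k(\dot Q+Q\operatorname{div}u)-\int P\operatorname{div}u\,\dot k+O\Big(\int V|\nabla k|^2\Big).$$
Here $|\dot Q|+|Q\operatorname{div}u|\le ChV(|\nabla w|+V^2)$ and $\sqrt\kappa\,\theta\le C(1+|k|)$. By Lemma 3.5,
$$\|khV\|_2+\|\sqrt\rho\,(1+|k|)V\|_2\lessapprox\sqrt{gX},$$
so the first two terms are small. The third is at most $\|V\|_{2s/(s-2)}Z\|\nabla k\|_s$. Taking $s$ large in (3.18) shows that it is small too.

*The last part.* By (2.12) and Lemma 3.5, $|E'|\lessapprox X+\sqrt{g\mathcal D}$. Since $E\le\min\{g,X^{1/2}\}$, the derivative of the last part of $Y$ is small.

Add the three estimates, and note that $W^2\le gX$. Young's inequality gives (3.19). ∎

Set $\mathcal N_\epsilon=X^{-\epsilon}(X^{1/2}+\mathcal D/X)$ and $T_R=(\log R)^{5/4}$.

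**Lemma 3.7.** *The interval $[0,T]$ is warm. For all $\epsilon>0$ and all intervals $I\subset[0,T]$,*
$$\int_I\mathcal N_\epsilon\le C_\epsilon R^{1/2}(1+|I|).\tag{3.20}$$
*For each $t\in[0,T]$ there is $t_0\in[(t-T_R)_+,t]$ with $X(t_0)\le R^2$.*

*Proof.* First let $I$ be warm and $\epsilon$ small. Divide (3.19) by $Y^{1+\epsilon/2}$ and integrate. Since $Y^{-\epsilon/2}\le1$,
$$\int_IX^{-1-\epsilon}\mathcal D\le C+C\int_Ig.\tag{3.21}$$
Next we bound $X$ in terms of $\mathcal D$. Taking $\zeta=w$ in (2.8) gives $W^2\le C\sqrt{g\mathcal D}+CWg$. Testing the heat equation by $k$ gives
$$Z^2\lessapprox\Big(B\int\frac{\rho k^2}\kappa\Big)^{1/2}+gX^{1/2}.$$
The part of $\int\rho k^2/\kappa$ on $\{\theta\le m\}$ is $\lessapprox1$. On $\{\theta>m\}$ the integrand is at most $CP|k|$, and $\|P\|_{L^{s/(s-1)}(\Gamma^c)}\le CX^{1/s}$. So, with $\mathcal K=\|k\|_{L^s(\theta>m)}$ and $s=s(\epsilon)$ large,
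$$X^{1/2}\le C_\epsilon X^\epsilon\big(R^{1/2}+g+\mathcal K+\mathcal D/X\big).$$

Multiply by $X^{-2\epsilon}$ and use $\mathcal K\le CX^{1/2}$. By (3.12) and (3.21),
$$\int_IX^{1/2-2\epsilon}\le CR^{1/2}(1+|I|)+C\int_IX^{\sigma/2}.$$
Since $\sigma<1$, Young's inequality absorbs the last term. Together with (3.21), this proves (3.20) on warm intervals.

Call $t_0$ *good* if $X(t_0)\le R^2$ and $\inf\theta(t_0)\ge\min\{(2m)^{-1},\inf\theta_0\}$. The time $0$ is good by (1.4) and (1.6). If $t_0$ is good, then $[t_0,t_0+T_R]\cap[0,T]$ is warm, by (3.6) and $D(R)\le C(\log R)^{1/2}$.

Suppose that $t_0+T_R\le T$. By (3.3) and (3.20), the second half of this interval contains a time at which
$$\mathcal N_{1/8}\le CR^{1/2},\qquad e_\theta\le C/T_R.$$
At that time $X\le R^2$, and $\|\nabla z_c\|_4\le C\|\nabla k\|_4\le R^3$ by (3.18). So (2.3) and (3.5) give
$$\|z_c\|_\infty\le C(\log R/T_R)^{1/2}+R^{-1}<(2m)^{-1}.$$
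That time is therefore good. Repeating the argument proves the lemma. ∎

We now turn to the only estimate in which the dependence on the density must be sharp. For a large fixed $N_1$, put
$$S=\max\{E+Y^{\sigma/2},R^{N_1}\},\qquad\mathcal L=\{t:S>R^{N_1}\},\qquad H=W+S,\qquad\mathcal M=\|\rho(t)\|_\infty\log R .$$
Let $f$ be any of $G,\omega,u$. By (3.7) and (2.9),
$$\|f\|_2\le R^CS^{1/2},\qquad\|f\|_{H^1}\le C\|\rho\|_\infty^{1/2}H,$$
where the second bound holds once $N_1$ is large. Here and below, the exponents in $R^C$ do not depend on $N_1$. By (3.17), $\|\Pi\|_s\le C_sS^{1-1/s}$. Thus (2.1) and (2.6) give, with $p=\log R$,
$$\|f\|_p\le C\sqrt{\mathcal M}\,S^{\frac1p}H^{1-\frac2p},\qquad\|V\|_s\le R^CS^{\frac1s}H^{1-\frac2s}\quad(s=4,8).\tag{3.22}$$

Let $\epsilon_0=(1-\sigma)/4$, and require $N_1\ge2/\epsilon_0$. On $\mathcal L$ we have $\mathcal M\le R^2\le CX^{1/N_1}$. Hence
$$\mathcal MS\le\mathcal ME+C\mathcal N_{\epsilon_0}\qquad\text{on }\mathcal L.\tag{3.23}$$

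**Lemma 3.8.** *If $X(t_0)\le R^2$, then*
$$\int_{t_0}^t\Big(|(\log S)'|+\mathbf 1_{\mathcal L}\frac{W^2}S\Big)\le C\int_{t_0}^t\big(\mathcal ME+\mathcal N_{\epsilon_0}\big).\tag{3.24}$$
*In particular, $\log S\le R^2$ on $[0,T]$.*

*Proof.* By (3.22) and $R^{C/p}\le C$,
$$\int|f|V^2\le\|f\|_p\|V\|_2^{2-4/p}\|V\|_4^{4/p}\le C\sqrt{\mathcal M}\,SH .$$
Insert this into (2.12) and use Young's inequality. On $\mathcal L$ we obtain
$$(\log S)'+\frac{W^2}S\le C\mathcal MS+\frac1S\Big(C\|\Pi\|_2\sqrt{\mathcal D}+C\int|\Pi|V^2+(Y^{\sigma/2})'\Big).$$
By Lemmas 3.5 and 3.6, the three terms in the bracket, divided by $S$, are respectively
$$\lessapprox X^{\frac14-2\epsilon_0}(\mathcal D/X)^{1/2},\qquad\lessapprox X^{\frac1{2+2\alpha}},\qquad\lessapprox X^{\sigma/2}.$$
Each is at most $C\mathcal N_{\epsilon_0}$. With (3.23), the right side is at most $C(\mathcal ME+\mathcal N_{\epsilon_0})$.

Outside $\mathcal L$, $S'=0$ almost everywhere. Also $S(t_0)=R^{N_1}$ is the least possible value of $S$. So the total decrease of $\log S$ after $t_0$ is at most its total increase, and (3.24) follows. The last assertion follows from Lemma 3.7 and $\int_0^TE\le C$. ∎

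**Proposition 3.9.** *For $2\le s<\infty$,*
$$\rho\le C,\qquad\theta\ge c,\qquad E+W+\|k\|_{H^1}\le C,\qquad\|V\|_s\le C_s,\qquad\sup_{|I|\le1}\int_I\mathcal D\le C.\tag{3.25}$$
*These bounds also hold uniformly in the data classes, for a suitable $\varepsilon_*(M)>0$.*

*Proof.* Suppose that $\|\rho\|_\infty$ first reaches the large value $R$ at time $T$. We prove that
$$\Lambda(R)-\Lambda(R/2)\le C\log R\int_0^T\|\rho\|_\infty E\,dt+CR^{3/4}.\tag{3.26}$$
Apply (2.10) with the moving cutoff
$$\gamma(t)=R^{N_2}S(t),$$
where $N_2$ is chosen large after $N_1$.

*High frequencies.* By (2.3) and $\log S\le R^2$, we have $\|u\|_\infty\le R^CS^{1/2}$. Interpolating with the kinetic energy gives $\|\rho u\|_8\le R^CS^{3/8}$. Now (2.4), (2.5) and (3.22) yield
$$\|\psi\|_\infty\le C\gamma^{-3/8}\|\rho u\|_8\le1,$$
$$\|F\|_\infty\le C\gamma^{-1/4}\big(\|V\|_8\|\rho u\|_8+\|V\|_4\big)\le R^{C-N_2/4}H\le R^{-N_1}H .$$
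Consequently $|\gamma'\mathcal R_\gamma\psi|\le C|(\log S)'|$.

*Low frequencies.* On $\mathcal L$, use (2.5) with exponent $p=\log R$, and then (3.22):
$$\|\gamma\mathcal R_\gamma G\|_\infty+\|F\|_\infty\le C\sqrt{\mathcal M}\,H\le C\big(W^2/S+\mathcal MS\big).$$
Outside $\mathcal L$, both $\gamma$ and $X$ are bounded by fixed powers of $R$. Use (2.5) with a fixed large exponent, and then (3.17). For a fixed small $\epsilon_1>0$,
$$\|\gamma\mathcal R_\gamma G\|_\infty+\|F\|_\infty\le CR^{1/16}X^{1/2}\le CR^{1/8}\mathcal N_{\epsilon_1}.$$

*The crossing.* Follow a particle with density $R$ at time $T$ back to the last time $t_1$ at which its density is $R/2$. On this part of its path, $\Pi\ge R^{7/8}$ because $[0,T]$ is warm.

By Lemma 3.7, choose $t_0\in[(t_1-T_R)_+,t_1]$ with $X(t_0)\le R^2$. Integrate (2.10) along the path, and use (3.20), (3.23) and (3.24):
$$\Lambda(R)-\Lambda(R/2)+R^{7/8}(T-t_1)\le C\int_0^T\mathcal ME+CR^{3/4}(1+T-t_1).$$
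For large $R$ this gives (3.26).

*Summation.* Let $t_j$ be the first time at which $\|\rho\|_\infty=2^j$. Divide (3.26) by $j2^j$ and sum over all large $j$ whose level is reached. At each fixed time,
$$\sum_{j:\,t_j\ge t}2^{-j}\|\rho(t)\|_\infty\le2 .$$
Therefore
$$\sum_j\frac{\Lambda(2^j)-\Lambda(2^{j-1})}{j2^j}\le C\int E\,dt+C\le C.\tag{3.27}$$
The full series is comparable to $\int^\infty\frac{h(r)}{r^2L(r)}dr$. This integral diverges in (A), (C) and (D) by the lower bound on $h$. In (B) it diverges by Tonelli's theorem. So a fixed level $R_*$ is never reached.

For a data class, determine $R_*$ in this way with $c_*/2$ in place of $c_*$. Then choose $\varepsilon_*$ so that $(1+R_*)^{\varepsilon_*}\le2$. The fixed-law lower bound with constant $c_*/2$ now holds for $r_*\le r\le R_*$. This is all that is used up to the first time at which $R_*$ is reached, so $R_*$ is again excluded.

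Finally, fix $R\ge R_*$. Lemmas 3.5, 3.7 and 3.8 then give the remaining bounds. ∎

### 3.3. Higher-order estimates

By (3.25) and the heat equation, $\|k\|_{H^2}^2\le C(1+B)$. Since $\theta\ge c$ and $\|\nabla k\|_4^2\le C\|k\|_{H^2}$, we also have
$$\|\theta-\bar\theta\|_{H^1}\le C,\qquad\|\theta-\bar\theta\|_{H^2}^2\le C(1+B).\tag{3.28}$$

**Lemma 3.10.** *For $t_0>0$ and every interval $I\subset[t_0,T]$ with $|I|\le1$,*
$$\sup_{[t_0,T]}\big(B+\|\theta-\bar\theta\|_{H^2}\big)+\int_I\|\dot\theta\|_{H^1}^2\le C(t_0).$$

*Proof.* Put $f=Q-P\operatorname{div}u$. Differentiate the weak heat equation with $\dot\zeta=0$, and then take $\zeta=\dot k$:
$$\frac{c_v}2B'+\|\nabla\dot k\|_2^2=\frac{c_v}2\int\rho\kappa'\dot\theta^3+\int(\dot f+f\operatorname{div}u)\dot k+O\Big(\int V|\nabla k||\nabla\dot k|\Big).$$
By (3.4), $\|\dot k\|_{H^1}\le C(\|\nabla\dot k\|_2+\sqrt B)$. By (3.25), the last two terms are at most $C(1+\sqrt{\mathcal D})\|\dot k\|_{H^1}$.

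Since $\kappa'/\kappa^2\le C$, Hölder's inequality bounds the cubic term by $CB^{\frac{s-3}{s-2}}\|\dot k\|_s^{\frac s{s-2}}$. Take $s=4+\log(e+B)$, and use (2.1) and Young's inequality:
$$B'+c\|\dot k\|_{H^1}^2\le C(1+\mathcal D)(e+B)\log(e+B).\tag{3.29}$$
Thus, for $t_1<t$,
$$\log(e+B(t))\le\log(e+B(t_1))\exp\Big(C\int_{t_1}^t(1+\mathcal D)\Big).\tag{3.30}$$
With $\delta=\min\{1,t_0\}$, choose $t_1\in(t-\delta,t)$ so that $B(t_1)\le C/\delta$. This bounds $B$. The other estimates follow from (3.28) and (3.29). ∎

**Lemma 3.11.** *All the norms in (1.7), as well as $\sup\theta$ and $\sup\|\nabla\rho\|_2$, are bounded in terms of $t_0,T,M$ and $\|\nabla\rho_0\|_2+\|\nabla\rho_0\|_q$.*

*Proof.* The function $\mathcal F=1+\|\dot u\|_{H^1}+\|\theta-\bar\theta\|_{H^2}$ is bounded in $L^2(0,T)$. By (2.9), $\|G\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}\le C\mathcal F$. Moreover,
$$h\nabla\operatorname{div}u=\nabla G+\rho\nabla\theta+(\theta-\lambda'\operatorname{div}u)\nabla\rho .$$
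It follows from (2.6) that
$$\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\le C\mathcal F,\qquad\|\nabla^2u\|_q\le C\mathcal F(1+\|\nabla\rho\|_q),$$
$$\|\nabla^2u\|_2\le C(1+\|\nabla\rho\|_2+\|\nabla\rho\|_q).$$

The continuity equation gives
$$\|\nabla\rho\|_s'\le C\|\nabla u\|_\infty\|\nabla\rho\|_s+C\|\nabla^2u\|_s.$$
For $s=q$, (2.7) turns this into $y'\le C\mathcal F^2y$, where $y=\log(e+\|\nabla\rho\|_q)$. Apply Gronwall's inequality for $s=q$ and then for $s=2$. This gives all the bounds on $\rho$ and $u$.

Differentiating $\Delta k=c_v\rho\dot\theta-f$ in space and using Lemma 3.10 gives $\theta-\bar\theta\in L^2(t_0,T;H^3)$. The bounds on $\theta_t$ follow from $\theta_t=\dot\theta-u\cdot\nabla\theta$.

It remains to bound $\theta$ up to $t=0$. Let $(\rho-\Delta)\varphi=Q$, with the Neumann condition in Case 2. This operator is coercive by (3.4), so $\varphi\ge0$ and $\|\varphi\|_{H^1}+\|\varphi\|_{W^{2,4}}\le C$. Also
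$$(\rho-\Delta)\varphi_t=Q_t-\rho_t\varphi$$
is bounded in $L^2(0,T;L^{4/3}+L^2)$. Hence $\dot\varphi$ is bounded in $L^2(0,T;L^\infty)$. Define $\theta^*=K^{-1}(y(t)+\varphi)$, where
$$y(0)=1+\sup K(\theta_0),\qquad y'=C_*y\big(1+\|\dot\varphi\|_\infty+\|\operatorname{div}u\|_\infty\big).$$
Then $\theta^*$ is bounded, and $\kappa(\theta^*)(1+\theta^*)\le Cy$. For large $C_*$,
$$c_v\rho\dot\theta^*-\Delta K(\theta^*)+\rho\theta^*\operatorname{div}u-Q=\rho\Big(\frac{c_v(y'+\dot\varphi)}{\kappa(\theta^*)}-\varphi+\theta^*\operatorname{div}u\Big)\ge0 .$$
Subtract this from the heat equation and apply Kato's inequality:
$$c_v\frac d{dt}\int\rho(\theta-\theta^*)_+\le\|\operatorname{div}u\|_\infty\int\rho(\theta-\theta^*)_+ .$$
The integral vanishes initially, so $\theta\le\theta^*$. ∎

## 4. Proofs of Theorems 1.1–1.3

### 4.1. Existence and bounds

We first note that $\nabla\rho_0\in L^2$ in Case 3 as well. Indeed, (1.6) shows that $(\theta_0-\lambda'(\rho_0)\operatorname{div}u_0)\nabla\rho_0\in L^2$. The coefficient is at least $\frac12\inf\theta_0$ outside a set of finite measure. On that set we use $\nabla\rho_0\in L^q$.

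For $0<\delta<1/2$, put
$$\rho_0^\delta=(1-\delta)\rho_0+\delta\bar\rho,\qquad\theta_0^\delta=\bar\theta+e^{\delta\Delta}(\theta_0-\bar\theta),$$
using the Neumann semigroup in Case 2. Let $\mathcal B^\delta$ be the form $\mathcal B$ with density $\rho_0^\delta$. Define a tangential field $u_0^\delta$ by requiring, for all tangential $\zeta\in H^1$,
$$\int\rho_0^\delta(u_0^\delta-u_0)\cdot\zeta+\mathcal B^\delta(u_0^\delta,\zeta)-\int(\rho_0^\delta\theta_0^\delta-\bar\rho\bar\theta)\operatorname{div}\zeta=\int\sqrt{\rho_0}\,g_1\cdot\zeta .$$
This problem is uniformly coercive. Subtracting the weak form of (1.6) shows that $u_0^\delta\to u_0$ in $H^1$. Elliptic regularity for the flux and vorticity, followed by (2.6), gives $u_0^\delta\in H^2$ and the boundary conditions. The compatibility function of the new data is
$$g_1^\delta=\sqrt{\rho_0/\rho_0^\delta}\;g_1-\sqrt{\rho_0^\delta}\,(u_0^\delta-u_0).$$
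So for small $\delta$ the new data satisfy the bounds of Definition 1.1 with $2M$ in place of $M$. We choose $\varepsilon_*(M)$ in Proposition 3.9 for this larger bound.

Lemma 2.1 gives local solutions. Their densities stay positive because $\operatorname{div}u\in L^1(0,T;L^\infty)$. By Section 3 they therefore extend to all times, with bounds independent of $\delta$.

The Aubin–Lions lemma gives a subsequence along which $\rho$, $u$, $\nabla u$ and $\theta$ converge strongly, locally in space and for positive times. The limit solves (1.1) and inherits the bounds. Since $\rho_t$, $u_t$ and $(\rho\theta)_t$ are bounded in $L^2(0,T;L^2)$, the initial data are attained.

The transport equation and $u\in L^2(0,T;W^{2,q})$ give $\rho-\bar\rho\in C([0,T];W^{1,q})$. The other continuity statements in (1.7) follow from the bounds on time derivatives.

In the uniform range, (3.25) is independent of $T$. The temperature is bounded by Lemma 3.11 on $[0,1]$, and by Lemma 3.10 on $[1,\infty)$. This proves existence in (i), and all of (ii).

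### 4.2. Uniqueness

The solution just constructed also satisfies
$$\int_0^1t^2\|\dot\theta\|_4^2\,dt<\infty.\tag{4.1}$$
To see this, pass to a subsequence along which $(1+\mathcal D^\delta)\,dt$ converges weakly to a finite measure on $[0,1]$. The mass that this measure gives to $[t/4,t]$ tends to zero with $t$.

Fix a small $t$, and start (3.30) at a time in $[t/4,t/2]$ where $B^\delta\le C/t$. For small $\delta$ we obtain $B^\delta\le Ct^{-5/4}$ on $[t/2,t]$. Then (3.29) and lower semicontinuity give $\int_{t/2}^t\|\dot\theta\|_4^2\le Ct^{-3/2}$. Dyadic summation proves (4.1).

Denote this solution by the index $1$, and any other strong solution with the same data by the index $2$. A dot on solution $1$ refers to its own flow. Put
$$r=\rho_2-\rho_1,\qquad v=u_2-u_1,\qquad\vartheta=\theta_2-\theta_1,\qquad z=K(\theta_2)-K(\theta_1),$$
$$\Phi=\int_{\theta_1}^{\theta_2}\big(K(s)-K(\theta_1)\big)\,ds,\qquad\mathcal X(t)=\sup_{(0,t]}\int\rho_2\Phi .$$
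Since $c\le\theta_1\le C$ and $\theta_2\ge0$,
$$c\vartheta^2\le\Phi\le\vartheta z\le Cz^2,\qquad|z-\kappa(\theta_1)\vartheta|\le C\Phi .$$
By (1.7), $\vartheta$ and $z$ are bounded in every $L^s$ with $2\le s<\infty$. As in (3.4), $\|z\|_{H^1}^2\le C(\|\nabla z\|_2^2+\mathcal X)$. Also $\mathcal X(0+)=0$, because $\rho_2\vartheta\to0$ in $L^2$.

The differences of the first two equations give
$$\|r\|_2'\le C\|\nabla u_2\|_\infty\|r\|_2+C\|v\|_{H^1},$$
$$\big(\|\sqrt{\rho_2}v\|_2^2\big)'+c\|v\|_{H^1}^2\le C\big(1+\|\dot u_1\|_4^2+\|\nabla u_1\|_\infty^2\big)\big(\|r\|_2^2+\|\sqrt{\rho_2}v\|_2^2\big)+C\mathcal X .$$
Gronwall's inequality yields
$$\int_0^t\|v\|_{H^1}^2\le C\int_0^t\mathcal X,\qquad\|r(t)\|_2^2\le Ct^2\mathcal X(t).\tag{4.2}$$

Next, test the difference of the heat equations by $z$. For the derivative $D_t$ along $u_2$, we have $zD_t\vartheta=D_t\Phi-(z-\kappa(\theta_1)\vartheta)D_t\theta_1$. Use $\rho_2\le\min\{\rho_1,\rho_2\}+|r|$ and $\||z|+\Phi\|_4\le C\|z\|_{H^1}$ to obtain
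$$
\begin{aligned}
c_v\frac d{dt}\int\rho_2\Phi+c\|z\|_{H^1}^2\le{}&C(1+\|\dot\theta_1\|_4^2)\|r\|_2^2+C\|v\|_{H^1}^2+C\mathcal X\\
&+C\|\sqrt{\rho_1}\dot\theta_1\|_2\|\sqrt{\rho_2}\Phi\|_2 .
\end{aligned}
$$
For $p\ge2$, (2.1) and $\|\Phi\|_2\le C$ give
$$\int\rho_2\Phi^2\le C\|\rho_2\Phi\|_{p/(p-1)}\|z\|_{2p}^2\le Cp\,\mathcal X^{1-2/p}\|z\|_{H^1}^2 .$$
Combining these bounds with (4.2), we arrive at
$$\mathcal X(t)\le Cp\int_0^t\mathsf a\,\mathcal X^{1-2/p}\,ds,\qquad\mathsf a(s)=1+\|\sqrt{\rho_1}\dot\theta_1\|_2^2+s^2\|\dot\theta_1\|_4^2 .$$
The function $\mathsf a$ is integrable by (4.1), and the inequality gives $\mathcal X(t)\le(C\int_0^t\mathsf a)^{p/2}$. Letting $p\to\infty$ shows that $\mathcal X=0$ on a short interval. There $r$, $v$ and $z$ vanish. Repeating the argument covers $[0,T]$.

### 4.3. Large-time behavior

Assume the uniform range and let $t\ge1$. In Case 1, use the frame of zero momentum.

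In Cases 1 and 2, the total energy has derivative $-e_\partial$ and is at least $c_vM_0\inf\theta$. Its limit is therefore $c_vM_0\theta_{\rm eq}>0$, with $\theta_{\rm eq}$ as in the theorems. In these two cases we now take $\bar\theta=\theta_{\rm eq}$ in (3.2).

Put $r=\rho-\bar\rho$. Since $\rho,u,\theta$ and $1/\theta$ are bounded,
$$\mathcal E\asymp\|(r,u,\theta-\bar\theta)\|_2^2,\qquad-\mathcal E'\ge c\big(E+\|\nabla\theta\|_2^2\big).$$
For the first relation, note that $|u|+|\theta-\bar\theta|\le C|r|$ where $\rho<\bar\rho/2$.

To recover dissipation of the density, set
$$\zeta=\nabla\mathcal R_1r,\qquad\mathsf d^2=\|\zeta\|_2^2+\|\operatorname{div}\zeta\|_2^2=-\int r\operatorname{div}\zeta,\qquad J=\int\rho u\cdot\zeta .$$
Then $\|\zeta\|_{H^1}\le C\mathsf d$ and $|J|\le C\mathcal E$. Let $\theta_a$ be the spatial mean of $\theta$ in Cases 1 and 2, and $\theta_\infty$ in Case 3. Put $\vartheta=\theta-\theta_a$. Using (2.1) and $r=\mathcal R_1r-\operatorname{div}\zeta$, we have
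$$\|u\|_4^4\le CE,\qquad\|\vartheta\|_4^4\le C\|\nabla\theta\|_2^2,\qquad\|r\|_4^4\le C\mathsf d^2 .$$
By (2.8) and the continuity equation,
$$J'=-\theta_a\mathsf d^2-\bar\rho\int\nabla\theta\cdot\zeta+\int r\vartheta\operatorname{div}\zeta-\mathcal B(u,\zeta)+\int\rho u\otimes u:\nabla\zeta+\|\mathcal R_1\operatorname{div}(\rho u)\|_{H^1}^2 .$$
The last term is at most $C(E+\|ru\|_2^2)$. Young's inequality therefore gives $J'+c\mathsf d^2\le C(E+\|\nabla\theta\|_2^2)$. For small $\delta>0$,
$$\mathcal E+\delta J\asymp\mathcal E,\qquad(\mathcal E+\delta J)'+c\mathfrak D\le0,\qquad\mathfrak D:=E+\|\nabla\theta\|_2^2+\mathsf d^2.\tag{4.3}$$

*Cases 1 and 2.* Here $\mathsf d\asymp\|r\|_2$, since $r$ has mean zero. Let $\theta_\rho=M_0^{-1}\int\rho\theta$. Poincaré's inequality gives $\mathcal E\le C\mathfrak D+C|\theta_\rho-\theta_{\rm eq}|^2$, and
$$c_vM_0(\theta_\rho-\theta_{\rm eq})=\int_t^\infty e_\partial-\frac12\int\rho|u|^2 .$$
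The time integral tends to zero, and by (3.2) it is at most $\mathcal E(t)$. Thus $\mathcal E\le C\mathfrak D$ for large $t$. By (4.3), $\mathcal E$ decays exponentially.

*Case 3.* Let $\mathsf e=c_v\rho(\theta-\bar\theta)+\frac12\rho|u|^2$. The conserved variables $\mathbf U=(r,\rho u,\mathsf e)$ satisfy
$$\partial_t\mathbf U+\big(\operatorname{div}(\rho u),\ \nabla(\bar\theta r+\mathsf e/c_v),\ \bar\theta\operatorname{div}(\rho u)\big)=\operatorname{div}(\mathbf F_1+\mathbf F_2).$$
The nonlinear inviscid flux $\mathbf F_1$ lies in $L^\infty(1,\infty;L^1)$. The viscous and heat flux $\mathbf F_2$ lies in $L^2(1,\infty;L^2)$. The linear system on the left conserves $\int(\bar\theta r^2+|\rho u|^2+\mathsf e^2/(c_v\bar\theta))$.

Let $\mathsf P_\varsigma$ be the projection onto frequencies at most $\varsigma\le1$. Duhamel's formula gives
$$\|\mathsf P_\varsigma\mathbf U(t)\|_2\le C\big(\|\mathsf P_\varsigma\mathbf U(1)\|_2+\varsigma^2t+\varsigma\sqrt t\big).$$
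The vector $\mathbf U$ differs from $(r,\bar\rho u,c_v\bar\rho(\theta-\bar\theta))$ by a function bounded in $L^1$. The high frequencies of the latter vector are controlled by $\mathfrak D$. Therefore
$$\mathcal E(t)^{1/2}\le C\big(\|\mathsf P_\varsigma\mathbf U(1)\|_2+\varsigma^2t+\varsigma\sqrt t+\varsigma^{-1}\mathfrak D(t)^{1/2}\big).$$
By (4.3), $\mathfrak D$ is integrable. So there are times $t_j\to\infty$ with $t_j\mathfrak D(t_j)\to0$. Taking $\varsigma=\epsilon t_j^{-1/2}$ gives $\limsup_j\mathcal E(t_j)^{1/2}\le C\epsilon$ for every $\epsilon\in(0,1)$. Since $\mathcal E$ is nonincreasing, $\mathcal E(t)\to0$.

*Stronger norms.* In all three cases, (2.8) with $\zeta=u$ gives $E\le C(\|\Pi\|_2+\|u\|_2)\le C\mathcal E^{1/2}$. By (3.25) and Lemma 3.10, the quantities $\|\rho\|_\infty$, $\|u\|_{W^{1,s}}$ for each finite $s\ge2$, and $\|\theta-\bar\theta\|_{H^2}$ are bounded for $t\ge1$. Interpolation gives (1.8) in Cases 1 and 2, and the stated limit in Case 3. This completes the proofs of Theorems 1.1–1.3. ∎
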